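\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\Sone}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}


\begin{document}

\title{Stable milling and failure of generic convergence in the noiseless Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Vicsek model without noise and without restriction on the initial headings. All headings are known to converge in the linearised model, and in the model itself when they start in an open half circle. We prove that, in general, convergence fails on open sets of initial data. For every speed up to $0.03$ times the interaction radius with the forward update, or $0.01$ times with the backward update, and for every large number of agents, there is an open set of data from which the flock circles forever in a thin annulus. No heading converges and the order parameter stays close to zero, although the neighbour graph is connected at half of the times. For smaller speeds and the forward update, it can be connected at all times. The admissible perturbations do not shrink as the population grows, and twelve agents suffice for some speeds. The proof combines an exact construction with the contraction of a Markov chain that carries the perturbations of the headings.
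\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Groups of animals display two basic kinds of ordered motion. In a flock, the individuals travel in a common direction. In a mill, they circle around a common centre. The standard minimal model of flocking was introduced by Vicsek et al.\ in \cite{vicsek}: agents move at constant speed, and at each step every agent adopts the mean direction of the agents around it. Models of milling contain some further ingredient, such as attraction and repulsion in \cite{dorsogna}, a blind angle and a bounded turning rate in \cite{costanzo}, or an internal chirality in \cite{gozdz}. We show here that the rule of \cite{vicsek} sustains stable mills on its own, and we use them to answer the question of its generic convergence.

\medskip
\textbf{Model and Notations:} We identify the plane with $\mathbb{C}$ and write $\Sone$ for the unit circle. Fix a speed $v>0$ and an interaction radius $r>0$. At time $t\in\{0,1,2,\dots\}$, agent $j\in\{1,\dots,N\}$ has a position $x_j(t)\in\mathbb{C}$ and a heading $u_j(t)\in\Sone$. The noiseless Vicsek model is
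\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&u_j(t+1)=\frac{s_j(t)}{|s_j(t)|},\qquad s_j(t)=\sum_{l\,:\,|x_l(t)-x_j(t)|\le r}u_l(t),\\
&x_j(t+1)=x_j(t)+v\,u_j(t+1-\lambda).
\end{aligned}\right.
\end{equation}
The parameter $\lambda\in\{0,1\}$ selects one of the two conventions in use. The \emph{backward update} $\lambda=1$ is the one written in \cite{vicsek}, and the \emph{forward update} $\lambda=0$ is the one of \cite{chate} and of much of the later literature. A solution is \emph{global} if no sum $s_j(t)$ vanishes. The \emph{neighbour graph} at time $t$ joins the agents at distance at most $r$. Up to scaling, only the ratio $v/r$ matters. Its value in the simulations of \cite{vicsek} is $0.03$.

\medskip
Most rigorous results concern linear substitutes for \eqref{eq:model}. In \cite{jlm}, Jadbabaie, Lin and Morse replace the mean direction by the arithmetic mean of the angles. They prove that the headings synchronise if the neighbour graphs are jointly connected over successive time intervals of bounded length. Since the neighbour relation is symmetric, every heading of that model converges even without any connectivity, see \cite{moreau,hb}. Chazelle proves in \cite{chazelle} the convergence of a model in which the velocity vectors are averaged without normalisation.

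For \eqref{eq:model} itself, the same conclusions on the headings hold when these start in an open half circle \cite{moreau,hb}. Much less is known beyond this case. Liu and Guo show by counterexamples in \cite{liuguo} that connectivity then no longer guarantees synchronisation. Their examples are particular initial configurations, which does not rule out a theorem valid for almost all data. In \cite{sarlette}, Sarlette and Sepulchre describe stable unsynchronised states and other behaviours of the heading rule on prescribed graphs, whereas in \eqref{eq:model} the graph is produced by the motion. To our knowledge, the following two questions have remained open.
\begin{itemize}
\item[(Q1)] Do the headings of \eqref{eq:model} converge, possibly to different limits, for almost every initial datum?
\item[(Q2)] Outside a null set of initial data, does the connectivity condition of \cite{jlm}, or at least connectivity at all times, imply synchronisation?
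\end{itemize}
We answer both in the negative. The following statement summarises the results of Section~\ref{sec:main}.

\begin{thm}\label{thm:intro}
Assume that $\lambda=0$ and $0<v\le 0.03\,r$, or that $\lambda=1$ and $0<v\le0.01\,r$. Let $\varepsilon\in(0,1)$. There are $\rho>0$ and $N_0$ such that, for every $N\ge N_0$, a non-empty open subset of $(\mathbb{C}\times\Sone)^N$ consists of initial data whose solution is global and has the following properties.
\begin{enumerate}
\item None of the headings $u_j(t)$ converges.
\item For all $j$ and $t$, we have $|u_j(t)-i\,x_j(t)/\rho|\le\varepsilon$ and $\big|\frac1N\sum_{l}u_l(t)\big|\le\varepsilon$.
\item The neighbour graph is periodic in time and is connected at least half of the time.
\end{enumerate}
If $\lambda=0$ and $v\le0.006\,r$, the neighbour graph can be taken connected at all times.
\end{thm}

The first inequality in (2) says that all agents run counterclockwise along the circle of radius $\rho$, up to a relative error $\varepsilon$. The second says that the usual order parameter stays small. The three speed bounds come from our constructions. We do not claim that they are optimal, and we make no statement about larger speeds.

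The mechanism is the following. Groups of agents of two different sizes alternate along a ring, with headings that wind once around the circle. Some pairs of groups are at a distance very close to $r$, and the links between them switch on and off periodically. A random walk on a switching undirected graph can have a drift, as is familiar from ratchets \cite{reimann} and from walks on evolving graphs \cite{akl}. Here the drift turns all headings by the same small angle in each period, so that the ring does not fly apart. It then has to be shown that the resulting motion opens and closes the links at exactly the right times, and that this persists under perturbation.

\medskip
\textbf{Outline:} Section~\ref{sec:prelim} contains the definitions and the stability of the headings along a prescribed sequence of graphs. Section~\ref{sec:main} states the results for the forward update, for permanently connected flocks and for the backward update, and then their consequences. They are proved in the same order in Section~\ref{sec:proofs}, after two sufficient conditions for milling.

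\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and assumptions}\label{subsec:defs}

We write $\|\cdot\|$ for the supremum norm, $\one$ for the constant vector equal to $1$, and $\osc\xi=\max_g\xi_g-\min_g\xi_g$.

\begin{defn}\label{def:mill}
A global solution of \eqref{eq:model} is an \emph{$\varepsilon$-mill of radius $\rho$} if
\begin{equation}\label{eq:mill}
\Big|u_j(t)-\frac{i\,x_j(t)}{\rho}\Big|\le\varepsilon\quad\text{and}\quad\Big|\frac1N\sum_{l=1}^Nu_l(t)\Big|\le\varepsilon\qquad\text{for all $j$ and $t$},
\end{equation}
and if, for some integer $P\ge1$ and some $\Omega\in(0,\pi)$, all the differences $u_j(t+P)-e^{i\Omega}u_j(t)$ tend to $0$ exponentially fast.
\end{defn}

In particular, no heading of an $\varepsilon$-mill converges. The next definition expresses stability uniformly in the number of agents.

\begin{defn}\label{def:robust}
Let $\Gamma$ be a finite set, whose elements we call \emph{groups}. Let $\mu$ be a positive probability vector on $\Gamma$, and let $(X,U)\in\mathbb{C}^\Gamma\times\Sone^\Gamma$. An initial datum with $N$ agents is \emph{$\eta$-close} to $(\mu,X,U)$ if each agent $j$ can be assigned a group $g_j$ so that
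\[
|x_j(0)-X_{g_j}|<\eta,\qquad |u_j(0)-U_{g_j}|<\eta,\qquad\|\nu-\mu\|<\eta,
\]
where $\nu_g=\#\{j:g_j=g\}/N$. Model \eqref{eq:model} \emph{mills robustly} if, for every $\varepsilon\in(0,1)$, there are $(\mu,X,U)$ and $\eta,\rho>0$ such that every $\eta$-close datum, with any number of agents, generates an $\varepsilon$-mill of radius $\rho$.
\end{defn}

All graphs on $\Gamma$ are undirected and have a loop at each vertex. For such a graph $G$, the heading rule for groups of relative sizes $\mu$ is
\[
\Psi_{G,\mu}(U)_g=\frac{S_g}{|S_g|},\qquad S_g=\sum_{h\sim g}\mu_hU_h,
\]
and it is defined when no $S_g$ vanishes. A \emph{schedule} is a $P$-periodic sequence $(G_t)_{t\in\mathbb{Z}}$ of graphs on $\Gamma$. We write $h\sim_tg$ for adjacency in $G_t$.

\begin{defn}
A \emph{rotating orbit} of angle $\Omega\in(0,\pi)$, for the weights $\mu$ and the schedule $(G_t)$, is a sequence $(U(t))_{t\in\mathbb{Z}}$ in $\Sone^\Gamma$ such that
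\[
U(t+1)=\Psi_{G_t,\mu}(U(t))\quad\text{and}\quad U(t+P)=e^{i\Omega}U(t)\qquad\text{for all }t.
\]
\end{defn}

We attach positions to a rotating orbit by setting
\begin{equation}\label{eq:XY}
Y(t)=\sum_{s=1}^PU(t+s-\lambda),\qquad X(t)=\frac{v}{e^{i\Omega}-1}\,Y(t).
\end{equation}
Since $Y(t+1)-Y(t)=(e^{i\Omega}-1)U(t+1-\lambda)$, they satisfy
\begin{equation}\label{eq:motion}
X(t+1)=X(t)+v\,U(t+1-\lambda),\qquad X(t+P)=e^{i\Omega}X(t).
\end{equation}
We will look for rotating orbits with the following two properties.

\begin{ass}[Averaging assumption]\label{ass:avg}
At least one of the graphs $G_t$ is connected, and $\re\big(U_h(t)\overline{U_g(t+1)}\big)>0$ whenever $h\sim_tg$.
\end{ass}

\begin{ass}[Consistency assumption]\label{ass:cons}
We have $|X_g(t)-X_h(t)|<r$ if $h\sim_tg$, and $|X_g(t)-X_h(t)|>r$ otherwise.
\end{ass}

All the quantities in these assumptions are $P$-periodic, so it is enough to check them for $0\le t<P$.

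\begin{rem}
A constant schedule has no rotating orbit. This follows from the classical energy argument for symmetric networks \cite{goles}. Indeed, if $S_g(t)$ denotes the sum $S_g$ at time $t$, the symmetry of the graph gives
\[
\sum_g\mu_g|S_g(t)|=\sum_h\mu_h\re\big(U_h(t)\overline{S_h(t+1)}\big)\le\sum_h\mu_h|S_h(t+1)|,
\]
with equality only if $U(t+2)=U(t)$. The left-hand side is periodic in $t$, so equality always holds. Then $e^{2i\Omega}=1$, which is excluded. The switching of links is therefore essential.
\end{rem}

\subsection{The probabilistic interpretation of the perturbations}\label{subsec:prob}

Although the headings of a mill are spread over the whole circle, their small perturbations obey an averaging rule. We represent this rule by a Markov chain that runs backwards in time and we control it with the Dobrushin coefficient \cite{dobrushin}, as is done in \cite{cotil} for the velocities of the Cucker--Smale and Motsch--Tadmor models.

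Fix a rotating orbit $U$. For $\nu$ close to $\mu$ and $\xi\in\mathbb{R}^\Gamma$ with small oscillation, let
\begin{equation}\label{eq:psi}
\psi_{t,\nu}(\xi)_g=\xi_g+\Arg\sum_{h\sim_tg}\nu_h\,U_h(t)\overline{U_g(t+1)}\,e^{i(\xi_h-\xi_g)}.
\end{equation}
At $(\xi,\nu)=(0,\mu)$ the sum equals $|S_g(t)|>0$. Hence $\psi_{t,\nu}(\xi)$ is smooth in $(\xi,\nu)$ and $\psi_{t,\mu}(0)=0$. With products taken coordinatewise, we have
\[
\Psi_{G_t,\nu}\big(U(t)e^{i\xi}\big)=U(t+1)\,e^{i\psi_{t,\nu}(\xi)}.
\]
Moreover $\psi_{t+P,\nu}=\psi_{t,\nu}$, and $\psi_{t,\nu}(\xi+c\one)=\psi_{t,\nu}(\xi)+c\one$ for all $c\in\mathbb{R}$.

\begin{lem}\label{lem:chain}
Under Assumption~\ref{ass:avg}, the Jacobian matrix $K_t$ of $\psi_{t,\mu}$ at $0$ is stochastic. If $K=K_{P-1}\cdots K_0$ and $m=|\Gamma|$, there is $\kappa>0$ such that $\osc(K^m\xi)\le(1-\kappa)\osc\xi$ for all $\xi\in\mathbb{R}^\Gamma$.
\end{lem}

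\begin{proof}
Differentiating \eqref{eq:psi} gives
\[
K_t(g,h)=\frac{\mu_h\re\big(U_h(t)\overline{U_g(t+1)}\big)}{|S_g(t)|}\quad\text{if }h\sim_tg,\qquad K_t(g,h)=0\quad\text{otherwise}.
\]
The rows sum to $1$, and $K_t(g,h)>0$ exactly when $h\sim_tg$. Consider the Markov chain $Z_{mP},Z_{mP-1},\dots,Z_0$ with $\mathbb{P}(Z_t=h\mid Z_{t+1}=g)=K_t(g,h)$. Then
\[
(K^m\xi)_g=\mathbb{E}\big(\xi_{Z_0}\mid Z_{mP}=g\big).
\]
This chain may stay where it is at any step, and once in each period it may cross any adjacent edge of a fixed connected graph. All the entries of $K^m$ are therefore positive. So is $\kappa=\min_{g,g'}\sum_h\min\big(K^m(g,h),K^m(g',h)\big)$, and the claimed bound is Dobrushin's inequality.
\end{proof}

\begin{cor}\label{cor:headings}
Under Assumption~\ref{ass:avg}, there are $C,\eta_0>0$ and $\gamma\in(0,1)$ such that the following holds for all probability vectors $\nu$ with $\|\nu-\mu\|<\eta_0$.
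\begin{enumerate}
\item The schedule has a rotating orbit $U^\nu$, of angle $\Omega^\nu$, for the weights $\nu$. As $\nu\to\mu$, we have $\Omega^\nu\to\Omega$ and $U^\nu(t)\to U(t)$ for each fixed $t$.
\item If $W(0)\in\Sone^\Gamma$ and $d=\|W(0)-U^\nu(0)\|<\eta_0$, the recursion $W(t+1)=\Psi_{G_t,\nu}(W(t))$ is defined for all $t\ge0$. Moreover, there is $c\in\mathbb{R}$ with $|c|\le Cd$ and
\[
\|W(t)-e^{ic}U^\nu(t)\|\le Cd\,\gamma^t\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The map $\Phi_\nu=\psi_{P-1,\nu}\circ\dots\circ\psi_{0,\nu}$ commutes with the addition of constants. It thus induces a smooth map near the origin of $\mathbb{R}^\Gamma/\mathbb{R}\one$. By Lemma~\ref{lem:chain}, $K$ has spectral radius less than $1$ on this quotient. We choose a norm on the quotient and a number $\gamma_0<1$ such that $K$ has operator norm less than $\gamma_0$.

By continuity, there is a closed ball $\mathcal{B}$ centred at the origin such that, for $\nu$ close to $\mu$, the induced map is $\gamma_0$-Lipschitz on $\mathcal{B}$ and sends $\mathcal{B}$ into itself. Its fixed point in $\mathcal{B}$ tends to the origin as $\nu\to\mu$. Let $\xi^\nu$ be the representative of this fixed point whose coordinates sum to zero. Then $\Phi_\nu(\xi^\nu)=\xi^\nu+\omega^\nu\one$, where $\omega^\nu\to0$ as $\nu\to\mu$. This gives (1), with $U^\nu(0)=U(0)e^{i\xi^\nu}$ and $\Omega^\nu=\Omega+\omega^\nu$.

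For (2), write $W(0)=U(0)e^{i\xi}$ with $\|\xi-\xi^\nu\|\le\pi d/2$. If $\eta_0$ is small, the class of $\xi$ lies in $\mathcal{B}$, so all its iterates are defined. Write
\[
\Phi_\nu^k(\xi)=\xi^\nu+(k\omega^\nu+c_k)\one+e_k,
\]
where the coordinates of $e_k$ sum to zero. The contraction gives $\|e_k\|=O(d\gamma_0^k)$, and clearly $c_0=O(d)$, uniformly in $\nu$. Furthermore,
\[
(c_{k+1}-c_k)\one+e_{k+1}=\Phi_\nu(\xi^\nu+e_k)-\Phi_\nu(\xi^\nu),
\]
so $c_{k+1}-c_k=O(d\gamma_0^k)$. Hence $c_k$ has a limit $c=O(d)$, and $c_k-c=O(d\gamma_0^k)$. This is the required estimate at the times $kP$, with $\gamma=\gamma_0^{1/P}$. It extends to the intermediate times because the maps $\psi_{t,\nu}$ are uniformly Lipschitz.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The forward update case}\label{subsec:forward}

\begin{thm}\label{thm:forward}
If $\lambda=0$ and $0<v\le0.03\,r$, then Model \eqref{eq:model} mills robustly. The mills can be chosen so that the neighbour graph is $2$-periodic and is connected at all even times.
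\end{thm}

The proof uses a ring made of many groups. The same construction already works, for suitable speeds, with very few agents.

\begin{exmp}[Twelve agents]\label{ex:twelve}
Let $\lambda=0$ and $72.25\le r/v\le72.30$. For $k\in\mathbb{Z}/4\mathbb{Z}$, take a group $A_k$ of one agent and a group $B_k$ of two agents. The links $A_kB_k$ are always present, and the links $B_kA_{k+1}$ are present at even times only. Starting from $U_{A_k}(0)=U_{B_k}(0)=i^k$, we find
\[
U_{A_k}(1)=i^k\,\frac{3-2i}{\sqrt{13}},\qquad U_{B_k}(1)=i^k\,\frac{3+i}{\sqrt{10}},\qquad U(2)=e^{i\Omega}U(0),
\]
where
\[
\Omega=\Arg\Big(\frac{3-2i}{\sqrt{13}}+2\,\frac{3+i}{\sqrt{10}}\Big)=0.028480\ldots
\]
The graph at even times is an $8$-cycle, and the largest angle that occurs in Assumption~\ref{ass:avg} is $\arctan3<\pi/2$. So this assumption holds.

By \eqref{eq:XY}, Assumption~\ref{ass:cons} compares the distances $|Y_g(t)-Y_h(t)|$ with $|e^{i\Omega}-1|\,r/v$, which lies in $[2.0576,2.0591]$. We have $|Y_{A_k}(t)-Y_{B_k}(t)|=0.878\ldots$ for all $t$, and
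\[
|Y_{A_{k+1}}(0)-Y_{B_k}(0)|=2.0574\ldots,\qquad|Y_{A_{k+1}}(1)-Y_{B_k}(1)|=2.0593\ldots
\]
All the points $Y_g(t)$ have modulus greater than $1.9$. Every remaining pair is seen from the origin at an angle of at least $\pi/2$, so its distance exceeds $2.6$. Thus Assumption~\ref{ass:cons} holds. By Proposition~\ref{prop:stable} below, every initial datum in a neighbourhood of this configuration in $(\mathbb{C}\times\Sone)^{12}$ gives a bounded solution none of whose headings converges.
\end{exmp}

\subsection{The permanently connected case}\label{subsec:connected}

\begin{thm}\label{thm:connected}
If $\lambda=0$ and $0<v\le0.006\,r$, then Model \eqref{eq:model} mills robustly, with mills whose neighbour graph is $2$-periodic and is connected at all times.
\end{thm}

\begin{rem}
In these mills a fixed connected graph is contained in all the neighbour graphs, which is much stronger than the connectivity required in \cite{jlm,moreau,hb}. The half circle condition of \cite{moreau,hb} therefore cannot be replaced by the exclusion of a null set or of a meagre set of initial data.
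\end{rem}

\subsection{The backward update case}\label{subsec:backward}

With the backward update, the positions respond to the headings one step later, and we use a longer schedule.

\begin{thm}\label{thm:backward}
If $\lambda=1$ and $0<v\le0.01\,r$, then Model \eqref{eq:model} mills robustly. The mills can be chosen so that the neighbour graph is $4$-periodic and is connected at the times congruent to $0$ or $1$ modulo $4$.
\end{thm}

\subsection{Large and random populations}\label{subsec:large}

\begin{cor}\label{cor:large}
Under the hypotheses of any of Theorems \ref{thm:forward}, \ref{thm:connected} and \ref{thm:backward}, let $\varepsilon\in(0,1)$. The following statements hold for $\varepsilon$-mills of a fixed radius $\rho$ whose neighbour graphs are as in that theorem.
\begin{enumerate}
\item For every large $N$, a non-empty open set of initial data generates such mills.
\item There are a smooth compactly supported probability density on $\mathbb{C}\times\Sone$ and constants $C,c>0$ such that $N$ agents drawn independently from this density form such a mill with probability at least $1-Ce^{-cN}$.
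\item Both statements remain true in a square box of side $L>4\rho+r$ with periodic boundary conditions. In particular, for every large $N$, independent uniform positions and headings lead to a mill with positive probability.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:intro} follows from the first statement.

\begin{rem}
Along all these solutions, the distances between agents avoid a fixed neighbourhood of $r$. It is thus immaterial whether the inequality in \eqref{eq:model} is strict, and the solutions are unchanged if the sharp cutoff is smoothed within that neighbourhood.
\end{rem}

\section{Proof of main results}\label{sec:proofs}

\subsection{Sufficient conditions for milling}\label{subsec:sufficient}

We first pass from a rotating orbit to an open set of solutions of \eqref{eq:model}. The positions feel no restoring force. Their errors nevertheless remain small, because the errors on the headings are summable once a global rotation has been removed.

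\begin{prop}\label{prop:stable}
Let $U$ be a rotating orbit that satisfies Assumptions \ref{ass:avg} and \ref{ass:cons}. Let $U^\nu$ and $\gamma$ be given by Corollary~\ref{cor:headings}, and let $X^\nu$ be the positions attached to $U^\nu$ by \eqref{eq:XY}. For every $\varepsilon'>0$ there is $\eta>0$, independent of $N$, with the following property. If an initial datum is $\eta$-close to $(\mu,X(0),U(0))$, with proportions $\nu$, then its solution is global, agents $j$ and $l$ are neighbours at time $t$ if and only if $g_j\sim_tg_l$, and there is $c\in\mathbb{R}$ such that, for all $j$ and $t$,
\begin{equation}\label{eq:shadow}
|u_j(t)-e^{ic}U^\nu_{g_j}(t)|\le\varepsilon'\gamma^t,\qquad|x_j(t)-e^{ic}X^\nu_{g_j}(t)|\le\varepsilon'.
\end{equation}
\end{prop}

\begin{proof}
In this proof, $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in $N$, in the datum and in time. Starting from the given datum, define $(\tilde x_j,\tilde u_j)$ by \eqref{eq:model}, except that the sum $s_j(t)$ is taken over the agents $l$ with $g_l\sim_tg_j$.

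This sum depends on $j$ only through $g_j$. At time $0$, after division by $N$, it is within $(|\Gamma|+1)\eta$ of $S_{g_j}(0)\neq0$. From time $1$ on, the agents of a group $g$ therefore share a heading $\tilde U_g(t)$, and $\tilde U(t+1)=\Psi_{G_t,\nu}(\tilde U(t))$. By continuity and Corollary~\ref{cor:headings}(1), the first $P$ steps are defined and $\tilde u_j(t)-U^\nu_{g_j}(t)=o(1)$ for $0\le t\le P$. We apply Corollary~\ref{cor:headings}(2) to $W(t)=e^{-i\Omega^\nu}\tilde U(t+P)$. It shows that the sequence is defined for all times and that, for some $c=o(1)$,
\[
|\tilde u_j(t)-e^{ic}U^\nu_{g_j}(t)|\le o(1)\,\gamma^t\qquad\text{for all }t\ge0.
\]
Using \eqref{eq:motion} for $X^\nu$, we deduce that
\[
|\tilde x_j(t)-e^{ic}X^\nu_{g_j}(t)|\le|x_j(0)-e^{ic}X^\nu_{g_j}(0)|+v\sum_{s\ge0}|\tilde u_j(s)-e^{ic}U^\nu_{g_j}(s)|=o(1).
\]
The distances $|X^\nu_g(t)-X^\nu_h(t)|$ are $P$-periodic, so they converge uniformly in $t$ as $\nu\to\mu$. Consequently,
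\[
|\tilde x_j(t)-\tilde x_l(t)|=|X_{g_j}(t)-X_{g_l}(t)|+o(1).
\]
Assumption~\ref{ass:cons} consists of finitely many strict inequalities. Hence, for small $\eta$, we have $|\tilde x_j(t)-\tilde x_l(t)|\le r$ exactly when $g_j\sim_tg_l$. This means that $(\tilde x_j,\tilde u_j)$ is the solution of \eqref{eq:model}, and \eqref{eq:shadow} follows.
\end{proof}

We now introduce the rings to which this will be applied. Let $n$ be a large integer, $\tau=2\pi/n$ and $\zeta=e^{i\tau}$. Let $a\in(0,1)$ and $b=1-a$. Each \emph{cell} $k\in\mathbb{Z}/n\mathbb{Z}$ consists of a rear group $A_k$ of weight $a/n$ and a front group $B_k$ of weight $b/n$. We use four nested graphs:
\begin{itemize}
\item $H_0$ has the loops and the edges $A_kB_k$;
\item $H_1$ has in addition the edges $B_kA_{k+1}$;
\item $H_2$ has in addition the edges $A_kA_{k+1}$ and $B_kB_{k+1}$;
\item $H_3$ has in addition the edges $A_kB_{k+1}$.
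\end{itemize}
The last three are connected. On each of the four graphs, the heading rule preserves the family of configurations
\[
U_{A_k}=\zeta^ke^{i\alpha},\qquad U_{B_k}=\zeta^ke^{i\beta}.
\]
With $M=ae^{i\alpha}+be^{i\beta}$ and $M'=(1+2\cos\tau)M$, it sends a small pair $(\alpha,\beta)$ to
\begin{equation}\label{eq:steps}
\begin{aligned}
&\big(\Arg M,\ \Arg M\big)&&\text{on $H_0$ and on $H_3$},\\
&\big(\Arg(M+be^{i(\beta-\tau)}),\ \Arg(M+ae^{i(\alpha+\tau)})\big)&&\text{on $H_1$},\\
&\big(\Arg(M'-be^{i(\beta+\tau)}),\ \Arg(M'-ae^{i(\alpha-\tau)})\big)&&\text{on $H_2$}.
\end{aligned}
\end{equation}

Fix $f\in\{1,3\}$ and a word $(G_0,\dots,G_{P-1})$ in the two letters $H_{f-1}$ and $H_f$. We require that it contains both letters and ends with $H_0$ or $H_3$. Start from $\alpha_0=\beta_0=0$ and define $(\alpha_t,\beta_t)$ by \eqref{eq:steps}. The last step makes the two angles equal, and we set
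\[
\Omega=\alpha_P=\beta_P.
\]
We extend the sequence to $t\in\mathbb{Z}$ by $(\alpha_{t+P},\beta_{t+P})=(\alpha_t+\Omega,\beta_t+\Omega)$. Whenever $\Omega\in(0,\pi)$, this is an exact rotating orbit.

By \eqref{eq:steps}, each of these angles is a smooth function of $(\tau,a)$ for small $\tau$ and $a\in[0,1]$, and it vanishes at $\tau=0$. A hat denotes the derivative in $\tau$ at $\tau=0$. For instance, $\Omega=\hat\Omega\tau+O(\tau^2)$ uniformly in $a$. We set
\[
\sigma=\sum_{t=0}^{P-1}(\hat\beta_t-\hat\alpha_t).
\]
Up to a shift of the cells, only one link switches. It is $B_0A_1$ if $f=1$ and $A_0B_1$ if $f=3$. We write $D_t=|Y_g(t)-Y_h(t)|$, where $g$ and $h$ are its endpoints, and
\[
D_{\mathrm{on}}=\max\{D_t:G_t=H_f\},\qquad D_{\mathrm{off}}=\min\{D_t:G_t=H_{f-1}\}.
\]

\begin{prop}\label{prop:ring}
Let $I\subset(0,1)$ be an open interval of values of $a$. Suppose that
\begin{enumerate}
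\item $\hat\Omega>0$ and $0<\sigma<P/2$ on $I$;
\item for every compact $J\subset I$ and all large $n$, we have $D_{\mathrm{on}}<D_{\mathrm{off}}$ on $J$.
\end{enumerate}
Define $\Lambda(a)=\hat\Omega/(P-\sigma)$ if $f=1$, and $\Lambda(a)=\hat\Omega/(P+\sigma)$ if $f=3$. If
\[
\inf_I\Lambda<\frac vr<\sup_I\Lambda,
\]
then Model \eqref{eq:model} mills robustly, with neighbour graphs given by the schedule.
\end{prop}

\begin{proof}
Choose a compact interval $J\subset I$ on which $\Lambda$ takes values strictly on both sides of $v/r$. All the estimates below are uniform in $a\in J$ and $0\le t<P$. For large $n$ we have $\Omega\in(0,\pi)$. Assumption~\ref{ass:avg} also holds, since $H_f$ is connected and $U_h(t)\overline{U_g(t+1)}=1+O(\tau)$ for groups in the same cell or in adjacent cells.

\emph{Distances.} We have $Y_{A_k}=\zeta^kY_{A_0}$ and $Y_{B_k}=\zeta^kY_{B_0}$. Since $\beta_t-\alpha_t$ is $P$-periodic, \eqref{eq:XY} gives
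\[
Y_{A_0}(t)=P+O(\tau),\qquad Y_{B_0}(t)-Y_{A_0}(t)=i\sigma\tau+O(\tau^2).
\]
Up to an error $O(\tau)$, the ratio $|Y_g(t)-Y_h(t)|/\tau$ for $g\ne h$ is therefore as follows:
\[
\begin{array}{c|c|c|c|c}
A_kB_k&B_kA_{k+1}&A_kA_{k+1},\ B_kB_{k+1}&A_kB_{k+1}&\text{other pairs}\\ \hline
\sigma&P-\sigma&P&P+\sigma&\ge2P-\sigma
\end{array}
\]
For the last column, we used $|\zeta^k-1|\ge|\zeta^2-1|$ for $k\not\equiv0,\pm1$, together with the triangle inequality when one group is a rear group and the other a front group. By (1), the five entries are strictly increasing, with gaps bounded below on $J$.

\emph{Choice of the weights.} Let $D=(D_{\mathrm{on}}+D_{\mathrm{off}})/2$. For large $n$, we have $|Y_g(t)-Y_h(t)|<D$ if $g\sim_th$, and $|Y_g(t)-Y_h(t)|>D$ otherwise. This follows from (2) for the switching links and from the table for all the other pairs. The function $a\mapsto|e^{i\Omega}-1|/D$ is continuous, and it converges to $\Lambda$ uniformly on $J$ as $n\to\infty$. For every large $n$, the intermediate value theorem thus provides $a\in J$ with $|e^{i\Omega}-1|/D=v/r$. For this value,
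\[
|X_g(t)-X_h(t)|=\frac rD\,|Y_g(t)-Y_h(t)|,
\]
so Assumption~\ref{ass:cons} holds.

\emph{Shape of the mill.} Let $\varepsilon\in(0,1)$ and $\rho=Pv/\Omega$. Then
\[
\frac{iX_g(t)}{\rho}=\frac{i\Omega}{e^{i\Omega}-1}\,\frac{Y_g(t)}{P}=U_g(t)+O(\tau),\qquad\sum_g\mu_gU_g(t)=0,
\]
where the second identity comes from $\sum_k\zeta^k=0$. We fix $n$ so large that the error in the first identity is less than $\varepsilon/2$. The quantities $|U^\nu_g(t)-iX^\nu_g(t)/\rho|$ and $|\sum_g\nu_gU^\nu_g(t)|$ are $P$-periodic in $t$ and continuous at $\nu=\mu$. For $\nu$ close to $\mu$, they are therefore less than $\varepsilon/2$ at all times.

We finally apply Proposition~\ref{prop:stable} with $\varepsilon'(1+1/\rho)\le\varepsilon/2$. We decrease $\eta$ so that the preceding bounds hold and $\eta<\min_g\mu_g$, which makes every group non-empty. Then \eqref{eq:shadow} implies \eqref{eq:mill}. It also gives $|u_j(t+P)-e^{i\Omega^\nu}u_j(t)|\le2\varepsilon'\gamma^t$.
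\end{proof}

Condition (2) is the delicate one, because the distances $D_t$ all agree to leading order. To check it, let $w_t=U_{A_1}(t)-U_{B_0}(t)$ if $f=1$, and $w_t=U_{B_1}(t)-U_{A_0}(t)$ if $f=3$. Then
\begin{equation}\label{eq:w}
D_t=\Big|\sum_{s=1}^Pw_{t+s-\lambda}\Big|,\qquad w_{t+P}=e^{i\Omega}w_t,\qquad w_t=ie^{i\tau/2}\,\ell_t\,e^{-i\chi_t},
\end{equation}
where
\[
\chi_t=-\frac{\alpha_t+\beta_t}{2},\qquad\ell_t=2\sin\frac{\tau\mp(\beta_t-\alpha_t)}{2}.
\]
The upper sign corresponds to $f=1$ and the lower sign to $f=3$. Note that $\chi_0=0$ and $\hat\ell_0=1$. When $\lambda=0$ and $P=2$, we have $D_0=|w_1+e^{i\Omega}w_0|$ and $D_1=|w_0+w_1|$, so that
\begin{equation}\label{eq:two}
D_1^2-D_0^2=2\ell_0\ell_1\big(\cos\chi_1-\cos(\chi_1+\Omega)\big).
\end{equation}
In the remaining proofs we use the notation
\[
p=ab\in(0,\tfrac14],\qquad\delta=b-a,\qquad q=(1+a)(1+b)=2+p,
\]
and the identity $\delta^2=1-4p$.

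\subsection{The forward update case}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Take $f=1$, the word $(H_1,H_0)$ and $I=(0,\frac12)$, so that $\delta>0$. By \eqref{eq:steps}, a step on $H_1$ acts on the derivatives by
\begin{equation}\label{eq:lin}
\hat\alpha_{t+1}=\frac{a\hat\alpha_t+b\hat\beta_t+b(\hat\beta_t-1)}{1+b},\qquad
\hat\beta_{t+1}=\frac{a\hat\alpha_t+b\hat\beta_t+a(\hat\alpha_t+1)}{1+a}.
\end{equation}
A step on $H_0$ or $H_3$ replaces both derivatives by $a\hat\alpha_t+b\hat\beta_t$. Hence
\begin{equation}\label{eq:first}
\hat\alpha_1=-\frac{b}{1+b},\qquad\hat\beta_1=\frac{a}{1+a},\qquad\hat\ell_1=\frac{1-p}{q},\qquad2\hat\chi_1=\frac{\delta}{q},
\end{equation}
and
\[
\hat\Omega=a\hat\alpha_1+b\hat\beta_1=\frac{p\delta}{q}>0,\qquad\sigma=\frac{1+2p}{2+p}\in(0,1).
\]
This is condition (1) of Proposition~\ref{prop:ring}. On a compact subset of $I$ and for large $n$, the numbers $\ell_0$, $\ell_1$, $\chi_1$ and $\Omega$ are positive and small. By \eqref{eq:two}, we get $D_{\mathrm{on}}=D_0<D_1=D_{\mathrm{off}}$, which is condition (2). Finally $2-\sigma=3/q$, so
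\[
\Lambda(a)=\frac{ab(b-a)}{3}.
\]
This tends to $0$ as $a\to0$, and $\Lambda(\frac15)=0.032>0.03$. Proposition~\ref{prop:ring} concludes the proof.
\end{proof}

\subsection{The permanently connected case}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take $f=3$, the word $(H_2,H_3)$ and $I=(\frac12,1)$. Both graphs are connected. By \eqref{eq:steps},
\[
\hat\alpha_1=-\frac{b}{3-b},\qquad\hat\beta_1=\frac{a}{3-a}.
\]
Since $(3-a)(3-b)=6+p$, we obtain
\[
\hat\Omega=\frac{p(a-b)}{6+p}>0,\qquad\sigma=\frac{3-2p}{6+p}\in(0,1),\qquad\hat\chi_1=-\frac{3(a-b)}{2(6+p)},\qquad\hat\ell_1=1+\sigma.
\]
So condition (1) holds, and $\hat\chi_1<\hat\chi_1+\hat\Omega<0$. On a compact subset of $I$ and for large $n$, it follows that $\ell_0\ell_1>0$ and $\cos\chi_1<\cos(\chi_1+\Omega)$. By \eqref{eq:two}, we get $D_{\mathrm{on}}=D_1<D_0=D_{\mathrm{off}}$, which is condition (2). Finally $2+\sigma=15/(6+p)$, so
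\[
\Lambda(a)=\frac{ab(a-b)}{15}.
\]
This tends to $0$ as $a\to1$, and $\Lambda(\frac45)=0.0064>0.006$. Proposition~\ref{prop:ring} applies.
\end{proof}

\subsection{The backward update case}

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Take $f=1$, the word $(H_1,H_1,H_0,H_0)$ and $I=(0,\frac12)$. The first step is given by \eqref{eq:first}. A second application of \eqref{eq:lin} gives
\[
\hat\alpha_2=\frac{(1+a)p\delta}{q^2}-\frac bq,\qquad\hat\beta_2=\frac{(1+b)p\delta}{q^2}+\frac aq.
\]
Therefore
\begin{equation}\label{eq:second}
\hat\ell_2=\frac{2+2p+5p^2}{q^2},\qquad\hat\chi_2=\frac{(1-p)\delta}{q^2},\qquad\hat\Omega=a\hat\alpha_2+b\hat\beta_2=\frac{2p(1-p)\delta}{q^2}.
\end{equation}
The numbers $\hat\chi_1$, $\hat\chi_2$ and $\hat\Omega$ are positive, and $\hat\ell_1,\hat\ell_2\in(0,1)$. Since $\sigma=2-\hat\ell_1-\hat\ell_2$, condition (1) holds.

We turn to condition (2). The last step of the period does not change the headings, so $w_3=w_4=Ew_0$, where $E=e^{i\Omega}$. With $\lambda=1$, Equation \eqref{eq:w} reads
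\[
\begin{aligned}
D_0&=|w_0+Ew_0+w_1+w_2|,&\qquad D_1&=|2Ew_0+w_1+w_2|,\\
D_2&=|2Ew_0+Ew_1+w_2|,&D_3&=|2w_0+w_1+w_2|.
\end{aligned}
\]
Each $D_t$ is the modulus of a sum of four complex numbers, whose moduli are $\ell_0,\ell_0,\ell_1,\ell_2$. We use the identity
\[
\Big|\sum_km_ke^{i\theta_k}\Big|^2=\Big(\sum_km_k\Big)^2-4\sum_{k<l}m_km_l\sin^2\frac{\theta_k-\theta_l}{2}.
\]
It gives $D_t^2=(2\ell_0+\ell_1+\ell_2)^2-\tau^4Q_t+O(\tau^5)$, with
\[
\begin{aligned}
Q_0&=\hat\Omega^2+\hat\ell_1\big(\hat\chi_1^2+(\hat\chi_1+\hat\Omega)^2\big)+\hat\ell_2\big(\hat\chi_2^2+(\hat\chi_2+\hat\Omega)^2\big)+\hat\ell_1\hat\ell_2(\hat\chi_1-\hat\chi_2)^2,\\
Q_1&=2\hat\ell_1(\hat\chi_1+\hat\Omega)^2+2\hat\ell_2(\hat\chi_2+\hat\Omega)^2+\hat\ell_1\hat\ell_2(\hat\chi_1-\hat\chi_2)^2,\\
Q_2&=2\hat\ell_1\hat\chi_1^2+2\hat\ell_2(\hat\chi_2+\hat\Omega)^2+\hat\ell_1\hat\ell_2(\hat\chi_1-\hat\chi_2-\hat\Omega)^2,\\
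Q_3&=2\hat\ell_1\hat\chi_1^2+2\hat\ell_2\hat\chi_2^2+\hat\ell_1\hat\ell_2(\hat\chi_1-\hat\chi_2)^2.
\end{aligned}
\]
The link is on at times $0$ and $1$, and the $Q_t$ are continuous in $a$. It is thus enough to prove that $Q_1>Q_0>\max(Q_2,Q_3)$ on $I$.

The inequality $Q_0>Q_3$ is immediate. Next,
\[
\frac{Q_1-Q_0}{\hat\Omega}=\hat\ell_1(2\hat\chi_1+\hat\Omega)+\hat\ell_2(2\hat\chi_2+\hat\Omega)-\hat\Omega>0,
\]
because $2\hat\ell_1\hat\chi_1=(1-p)\delta/q^2>\hat\Omega$. For the last inequality, \eqref{eq:first} and \eqref{eq:second} give
\[
2\hat\chi_1+\hat\Omega=\frac{(2+3p-2p^2)\delta}{q^2},\qquad2\hat\chi_2+\hat\Omega=\frac{2(1-p^2)\delta}{q^2},\qquad2\hat\chi_1-2\hat\chi_2-\hat\Omega=\frac{p(1+2p)\delta}{q^2}.
\]
Consequently,
\[
\begin{aligned}
\frac{Q_0-Q_2}{\hat\Omega}&=\hat\Omega+\hat\ell_1(2\hat\chi_1+\hat\Omega)-\hat\ell_2(2\hat\chi_2+\hat\Omega)+\hat\ell_1\hat\ell_2(2\hat\chi_1-2\hat\chi_2-\hat\Omega)\\
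&=\frac{(1-p)\delta}{q^3}\big(2+7p-(4+5p)\hat\ell_2\big)=\frac{18p(1-p)(1-p^2)\delta}{q^5}>0.
\end{aligned}
\]
This proves condition (2). Finally $4-\sigma=2+\hat\ell_1+\hat\ell_2=(12+9p+6p^2)/q^2$, so
\[
\Lambda(a)=\frac{2p(1-p)\delta}{12+9p+6p^2}.
\]
This tends to $0$ as $a\to0$, and $\Lambda(\frac15)=0.16128/13.5936>0.01$. Proposition~\ref{prop:ring} applies once more.
\end{proof}

\subsection{Large and random populations}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Let $(\mu,X,U)$, $\eta$ and $\rho$ be as in Definition~\ref{def:robust}. If $N>1/\eta$, we can round the numbers $N\mu_g$ up or down to integers with sum $N$, and the resulting proportions satisfy $\|\nu-\mu\|<\eta$. The $\eta$-close data then form a non-empty open set, which proves (1).

For (2), let $\varphi_g$ be a smooth probability density with compact support in $\{|x-X_g|<\eta,\ |u-U_g|<\eta\}$, and take the density $\sum_g\mu_g\varphi_g$. An agent is sampled by first drawing its group according to $\mu$. The datum is $\eta$-close as soon as $\|\nu-\mu\|<\eta$. By Hoeffding's inequality, this fails with probability at most $2|\Gamma|e^{-2\eta^2N}$.

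For (3), note that \eqref{eq:mill} gives $|x_j(t)|\le2\rho$. If $L>4\rho+r$, no agent ever comes within distance $r$ of a non-trivial periodic copy of an agent. The planar solution therefore projects to the solution in the periodic box.
\end{proof}

\end{document}
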